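\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\renewcommand{\d}{\operatorname{d}}
\newcommand{\ssyt}{\operatorname{SSYT}}
\newcommand{\WL}{\operatorname{WL}}
\newcommand{\pos}{\operatorname{pos}}
\newcommand{\ot}{\overrightarrow{t}}
\newcommand{\bt}{\overline{t}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Cells}{\mathcal{C}}
\newcommand{\So}{\mathbf{S}}
\newcommand{\We}{\mathbf{W}}
\newcommand{\Ea}{\mathbf{E}}
\newcommand{\va}{\mathsf{a}}
\newcommand{\vb}{\mathsf{b}}
\newcommand{\vc}{\mathsf{c}}
\newcommand{\vd}{\mathsf{d}}
\newcommand{\ve}{\mathsf{e}}

\begin{document}

\title[TFPLs, positivity and Horn inequalities]{Fully Packed Loops in a triangle: positivity, Horn inequalities and loop weights}
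\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The boundary of a Fully Packed Loop configuration in a triangle (TFPL) is a triple $(u,v;w)$ of $01$-words, and its excess is $\d(w)-\d(u)-\d(v)$, where $\d$ counts inversions. Fischer and Nadeau expressed the number of TFPLs, and a $q$-enumeration of oriented TFPLs, in terms of Littlewood--Richardson coefficients when the excess is $0$ or $1$. We remove the restriction on the excess and obtain three results. First, the number of TFPLs with any given boundary is a sum of Littlewood--Richardson coefficients with nonnegative multiplicities, each of which is a binomial determinant times a number of configurations with trivial right boundary. Second, a TFPL with boundary $(u,v;w)$ exists if and only if the Ferrers diagrams of $u,v,w$ are the spectra of Hermitian matrices with $A+B\le C$. Existence is therefore governed by Horn's inequalities, has the saturation property, and can be decided in polynomial time. Third, the $q$-enumeration has an expansion of this product form for all boundaries if and only if $q$ is a primitive sixth root of unity.
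\end{abstract}

\maketitle

\section*{Introduction}

A Fully Packed Loop configuration (FPL) covers the vertices of a square grid by disjoint paths, and its open paths pair up every other external edge. The number $A_\pi$ of FPLs that induce a given pairing $\pi$ is the subject of the Razumov--Stroganov correspondence, proven by Cantini and Sportiello~\cite{CS}. If $\pi$ is surrounded by many nested arches, then all the dependence on $\pi$ is concentrated in a triangular part of the grid~\cite{CKLN,Thapper,Nad1}. The configurations in this part are called TFPLs. They are counted according to three $01$-words $u,v,w$, one for each side of the triangle, and their number is written $t_{u,v}^w$.

Fischer and Nadeau~\cite{FN} studied these numbers for arbitrary words. Extending results of~\cite{CKLN,Thapper}, they showed that $t_{u,v}^w>0$ requires the Ferrers diagram of $w$ to contain those of $u$ and $v$, and the \emph{excess} $\d(w)-\d(u)-\d(v)$ to be nonnegative. In excess $0$ the number $t_{u,v}^w$ is the Littlewood--Richardson coefficient $c_{u,v}^w$~\cite{Nad2,FN}. The main enumerative theorem of~\cite{FN} treats excess $1$: there $t_{u,v}^w$, and also a weighted enumeration $\ot_{u,v}^w(q)$ of oriented TFPLs, are linear combinations of Littlewood--Richardson coefficients.

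Beil, Fischer and Nadeau~\cite{BFN} then adapted Wieland's gyration~\cite{Wieland} to the triangle. Beil~\cite{Beil} used this operation to express the numbers of excess $2$ in terms of the configurations that it fixes. For the words that come from the square grid, Zinn-Justin~\cite{ZJ} conjectured a formula in every excess. It combines a constant term with the inverse of a change of basis, and because of the signs in both it does not show when $t_{u,v}^w$ vanishes.

\medskip
This article has three results:
\begin{enumerate}
\item an expansion of $t_{u,v}^w$ in Littlewood--Richardson coefficients which holds in every excess and has no negative term (Theorem~\ref{theo:main});
\item a complete description of the boundaries of TFPLs, ordinary or oriented (Theorem~\ref{theo:horn});
\item the determination of all $q$ for which $\ot_{u,v}^w(q)$ has an expansion of the same form (Theorem~\ref{theo:weights}).
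\end{enumerate}
The definitions and the results that we quote from~\cite{FN} are collected in Section~\ref{sec:definitions}. Here is an outline of the remaining sections.

\subsection*{A positive expansion in every excess}
In Sections~\ref{sec:seams} to~\ref{sec:main} we prove that
\[
t_{u,v}^w=\sum_{v^+\ge v}\ \sum_{w^-\le w}\binom{v^+}{v}\,c_{u,v^+}^{w^-}\,k_{w^-}^{w}.
\]
The first factor is a binomial determinant in the sense of Gessel and Viennot~\cite{GV}. The last factor depends on neither $u$ nor $v$, and counts certain TFPLs with trivial right boundary which we call \emph{quiet}. We do not evaluate it in closed form; every number $A_\pi$ is a special case of it (Corollary~\ref{cor:fpl}).

The proof has two steps. In Section~\ref{sec:seams} we move an auxiliary line across the triangle, and deduce that $t_{u,v}^w$ depends on $u$ and $v$ only through a product of two symmetric functions. This structure, including the change of variables $x\mapsto x/(1-x)$, is predicted by the conjecture in~\cite{ZJ}, which we do not assume. The local identity behind it is a Yang--Baxter equation. It is modeled on the solution of the two-color loop model by Dei Cont and Nienhuis~\cite{DN} and by Jacobsen and Zinn-Justin~\cite{JZ}, and the use of such equations for product rules goes back to~\cite{ZJ-LR}. The second step, in Section~\ref{sec:quiet}, gives the positivity. It rests on the fact that a change made on the left boundary needs many gyrations before it can be seen on the right boundary.

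\subsection*{The existence of TFPLs}
Since no cancellation occurs in the expansion, its support can be read off. In Section~\ref{sec:horn} we find that it is described by the eigenvalue problem for Hermitian matrices with $A+B\le C$, which was solved by Friedland~\cite{Friedland} and Fulton~\cite{Fulton}. In this language the necessary conditions of~\cite{FN} are the monotonicity of the eigenvalues and of the trace. The other Horn inequalities are exactly what has to be added to make them sufficient.

\subsection*{The weighted enumeration}
In excess $1$, the theorem of~\cite{FN} holds for every $q$, and one would like the same to be true in every excess. Section~\ref{sec:weights} shows that this fails, even if arbitrary complex coefficients are allowed for each of the three words. The obstruction appears in size $5$ and excess $2$, and equals $2(q+q^{-1}-1)$. In particular it applies to the plain number of oriented TFPLs.

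\section{Definitions}
\label{sec:definitions}

\subsection{Words}
Fix positive integers $N_0,N_1$ and put $N=N_0+N_1$. A \emph{word} is a sequence of $N_0$ zeros and $N_1$ ones. Let $\d_i(u)$ be the number of ones before the $i$-th zero of $u$. The numbers $\d_1(u)\le\dots\le\d_{N_0}(u)$ are the row lengths of a Ferrers diagram $\lambda(u)$, and their sum is $\d(u)$. We write $u\le u'$ if $\lambda(u)\subseteq\lambda(u')$. The smallest word $0^{N_0}1^{N_1}$ is denoted by $\emptyset$, and $c_{u,v}^w$ stands for the Littlewood--Richardson coefficient $c_{\lambda(u),\lambda(v)}^{\lambda(w)}$.

For a sequence $\sigma$ of zeros and ones, $|\sigma|_i$ is the number of letters $i$ in it. If $u=\sigma01\sigma'$ and $u^+=\sigma10\sigma'$, we write $u\to u^+$ and set
\[
\ell(u,u^+)=|\sigma|_1,\qquad \pos(u,u^+)=|\sigma|_0+|\sigma|_1+1.
\]

\begin{defi}
Let $z_i(v)=\d_i(v)+i-1$ be the number of letters before the $i$-th zero of $v$. The \emph{binomial determinant} of two words is
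\[
\binom{v^+}{v}=\det_{1\le i,j\le N_0}\binom{z_i(v^+)}{z_j(v)}.
\]
\end{defi}

By~\cite{GV}, this determinant counts families of nonintersecting lattice paths; it is positive if $v\le v^+$ and zero otherwise. It equals $1$ if $v^+=v$ and $\pos(v,v^+)$ if $v\to v^+$, the matrix being triangular in both cases.

\subsection{TFPLs}
Let $G^N$ be the subgraph of $\mathbb{Z}^2$ induced on the points $(x,y)$ with $1\le y\le N$ and $y-1\le x\le 2N+1-y$. A point is \emph{odd} or \emph{even} according to the parity of $x+y$. For $1\le i\le N$ put
\[
L_i=(i-1,i),\qquad R_i=(N+i,N+1-i),\qquad B_i=(2i-1,1).
\]
The \emph{left vertices} $L_i$ and the \emph{right vertices} $R_i$ are odd, and the $B_i$ are even.

\begin{defi}[\cite{FN}]
A \emph{TFPL} is a subgraph of $G^N$ in which the left and right vertices have degree at most $1$, the $B_i$ have degree $1$, the other vertices have degree $2$, and no path joins two left vertices or two right vertices. It has \emph{boundary} $(u,v;w)$ if, for all $i$,
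\begin{enumerate}
\item $L_i$ has degree $u_i$ and $R_i$ has degree $1-v_i$;
\item $w_i=1$ exactly when the path from $B_i$ ends at a left vertex or at some $B_j$ with $j<i$.
\end{enumerate}
These TFPLs form the set $T_{u,v}^w$, of cardinality $t_{u,v}^w$.
\end{defi}

We attach a vertical \emph{leg} below each vertex of the bottom row, and one above the top vertex $(N,N)$. In Sections~\ref{sec:seams} and~\ref{sec:quiet} the legs count as edges. The edges of a TFPL and the legs at the $B_i$ are called \emph{black}, and all other edges and legs \emph{white}. Every vertex that is not a left or right vertex then meets two edges of each color.

The \emph{cell} $[x,y]$ is the unit square with upper left corner $(x,y)$, and it has the parity of that corner. We work with the set of cells
\[
\Cells=\{[x,y]:\ y\ge1,\ x\ge y-2,\ x+y\le 2N+1\}.
\]
The pairs of adjacent cells of $\Cells$ correspond to the edges and legs of $G^N$.

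\subsection{Oriented TFPLs and known results}
An \emph{oriented TFPL} is a TFPL in which every path is given a direction, so that left vertices can only be starting points and right vertices only endpoints. Its words $u,v$ are as before, while $w_i=1$ now means that a path ends at $B_i$. Fischer and Nadeau weight these objects by a power of $q$ that records turns. The resulting sum is $\ot_{u,v}^w(q)$, and $\ot_{u,v}^w=\ot_{u,v}^w(1)$ is their number. We need this sum only through~\eqref{eq:oriented} below. Put $\tau=q+q^{-1}$ and
\[
\bt_{u,v}^w(q)=\sum_{f\in T_{u,v}^w}\tau^{\text{number of closed paths of }f}.
\]

\begin{theo}[Fischer and Nadeau~\cite{FN}]
\label{theo:FN}\leavevmode
\begin{enumerate}
\item The three boundary sequences of a TFPL, ordinary or oriented, have equally many zeros. They satisfy $u\le w$, $v\le w$ and $\d(u)+\d(v)\le\d(w)$.
\item There are coefficients $M_{w,w'}$, each of them $0$ or a power of $q$, with $M_{w,w}=1$ and
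\begin{equation}
\label{eq:oriented}
\ot_{u,v}^w(q)=\sum_{w'\le w}M_{w,w'}\,\bt_{u,v}^{w'}(q).
\end{equation}
\item In excess $0$ one has $\bt_{u,v}^w(q)=t_{u,v}^w=c_{u,v}^w$.
\item In excess $1$ one has $\bt_{u,v}^w(q)=t_{u,v}^w+(\tau-1)\Lambda_{u,v}^w$, where
\begin{align}
\label{eq:exc1}
t_{u,v}^w&=\sum_{v\to v^+}\pos(v,v^+)\,c_{u,v^+}^w+\sum_{w^-\to w}\bigl(N_1-\ell(w^-,w)\bigr)c_{u,v}^{w^-},\\
\label{eq:Lambda}
\Lambda_{u,v}^w&=\sum_{u\to u^+}\ell(u,u^+)c_{u^+,v}^w+\sum_{v\to v^+}\ell(v,v^+)c_{u,v^+}^w-\sum_{w^-\to w}\ell(w^-,w)c_{u,v}^{w^-}.
\end{align}
\end{enumerate}
\end{theo}

In the numbering of the 2012 arXiv version of~\cite{FN}, part (1) is Theorem~3.1, part (2) is in Section~2.2, and part (3) is Proposition~5.3 with Theorem~5.7. Part (4) is Theorem~6.20(4), after subtracting $q\sum_{w^-\to w}c_{u,v}^{w^-}$ as in Section~6.7 and applying Lemma~6.18. (The formula displayed in Theorem~6.21 of that version has a superfluous $+1$, as the value $t_{01,01}^{10}=2$ shows.)

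\subsection{Symmetric functions}
Let $\A$ be the algebra of symmetric power series over $\mathbb{C}$ in $x_1,\dots,x_{N_0}$, modulo the ideal of all possibly infinite combinations of Schur functions $s_\lambda$ with more than $N_1$ columns. The elements $s_u=s_{\lambda(u)}(x)$ form a basis of $\A$, with structure constants $c_{u,v}^w$. Define
\[
y_i=\frac{x_i}{1-x_i},\qquad H=\prod_i\frac1{1-x_i},\qquad \hat s_v=H^{N_0}s_{\lambda(v)}(y),\qquad F_{\xi,\eta}(x)=\prod_i\frac{1+\xi x_i}{1-\eta x_i}.
\]
Suppose that $u^+$ arises from $u$ by replacing some pairwise disjoint factors $0\sigma1$ by $1\sigma0$. These factors are determined by $u$ and $u^+$, and we set
\[
\Pi_{\xi,\eta}(u,u^+)=\prod_{\text{factors }0\sigma1}(\xi+\eta)\,\xi^{|\sigma|_0}\eta^{|\sigma|_1}.
\]
For all other pairs of words $\Pi_{\xi,\eta}(u,u^+)=0$.

\begin{lem}
\label{lem:sym}
In $\A$ we have $\hat s_v=\sum_{v^+\ge v}\binom{v^+}{v}s_{v^+}$, so the $\hat s_v$ form a basis. Moreover
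\[
F_{\xi,\eta}(x)\,s_u=\sum_{u^+}\Pi_{\xi,\eta}(u,u^+)\,s_{u^+},\qquad
F_{\xi,\eta}(y)\,\hat s_v=\sum_{v^+}\Pi_{\xi,\eta}(v,v^+)\,\hat s_{v^+}.
\]
\end{lem}

\begin{proof}
Let $\lambda$ be any diagram with at most $N_0$ rows, of lengths $z_j-j+1$ where $z_1<\dots<z_{N_0}$. As $\prod_{i<j}(y_j-y_i)=H^{N_0-1}\prod_{i<j}(x_j-x_i)$, we have
\[
H^{N_0}s_\lambda(y)=\frac{\det\bigl(x_i^{z_j}(1-x_i)^{-z_j-1}\bigr)}{\prod_{i<j}(x_j-x_i)}.
\]
The first claim follows from $x^z(1-x)^{-z-1}=\sum_n\binom nz x^n$ and the Cauchy--Binet formula. Only diagrams containing $\lambda$ occur in this expansion, so $s_\lambda(y)=0$ in $\A$ when $\lambda$ has more than $N_1$ columns.

The two other claims are now instances of Pieri's rules, by which multiplication with $F_{\xi,\eta}$ adds a vertical strip with weight $\xi$ per cell and then a horizontal strip with weight $\eta$ per cell. The connected components of the added shape are ribbons. A ribbon corresponds to a factor $0\sigma1$, and has $|\sigma|_0+1$ rows and $|\sigma|_1+1$ columns. Its $|\sigma|_0$ cells with a neighbor below belong to the vertical strip, its $|\sigma|_1$ cells with a neighbor on the left belong to the horizontal strip, and the remaining cell may belong to either.
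\end{proof}

\section{Seams}
\label{sec:seams}

The aim of this section is the following statement.

\begin{prop}
\label{prop:form}
For every word $w$ there is a linear form $\phi_w$ on $\A$ such that $t_{u,v}^w=\phi_w(s_u\hat s_v)$ for all words $u,v$.
\end{prop}

\subsection{Configurations with a seam}
Fix complex numbers $a,b,c,\kappa$ with $b,c\ne0$ and
\begin{equation}
\label{eq:abc}
b=a+c,\qquad \kappa^2=b^2-ac.
\end{equation}
Then $\kappa^2=c^2+ab=a^2+bc$. Hence the relations~\eqref{eq:abc} remain true, with the same $\kappa$, when $(a,b,c)$ is replaced by $(c,b,a)$ or by $(b,c,-a)$.

A \emph{seam} is a self-avoiding path through the centers of cells of $\Cells$, with steps $\So$ (south), $\We$ (west) and $\Ea$ (east). Each step crosses an edge. The crossing receives a \emph{type}, which depends on the step and on the position of the odd endpoint of the edge:
\[
\begin{array}{c|cccccc}
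\text{step}&\So&\So&\We&\We&\Ea&\Ea\\
\text{odd end}&\text{left}&\text{right}&\text{bottom}&\text{top}&\text{bottom}&\text{top}\\\hline
\text{type}&(c,b,a)&(b,c,-a)&(a,b,c)&(b,a,-c)&(-a,c,b)&(c,-a,-b)
\end{array}
\]
All six types satisfy~\eqref{eq:abc}.

The crossings cut the seam into segments, and the crossed edges into halves. A crossing thus has four arms: the segments $r$ before it and $r'$ after it, and the halves $o$ and $e$ that contain the odd and the even endpoint of the edge. A \emph{tile} colors some arms black and joins these in pairs. There are seven tiles, and at a crossing of type $(a',b',c')$ they have the following weights:
\begin{equation}
\label{eq:tiles}
\begin{array}{c|ccccccc}
\text{pairs}&\text{none}&rr'&oe&re&or'&\{ro,er'\}&\{re,or'\}\\\hline
\text{weight}&a'&b'&b'&\kappa&\kappa&b'&-c'
\end{array}
\end{equation}

\begin{defi}
\label{defi:state}
Fix $(u,v;w)$ and a seam $\Gamma$. A \emph{state} is a black and white coloring of the uncut edges, the halves and the segments, with a matching tile at each crossing, such that:
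\begin{enumerate}
\item $L_i$ meets $u_i$ black edges or halves, $R_i$ meets $1-v_i$, and every other vertex of $G^N$ meets two;
\item the outer end of each leg has its usual color, and the first and last segments of $\Gamma$ are white;
\item no black path joins two left vertices or two right vertices, and the paths starting from the outer ends of the black legs give the bottom word $w$.
\end{enumerate}
The weight of a state is the product of the weights of its tiles, and $Z(\Gamma)$ is the total weight of all states.
\end{defi}

Closed black paths play no role in this definition. Therefore the inside of a disc contributes to $Z(\Gamma)$ only through the total weight of each pairing of the black path ends.

\subsection{Moving a seam across a vertex}
Suppose that two consecutive steps cross edges at the same odd vertex $P$. Denote the halves of these edges by $o_1,e_1$ and $o_2,e_2$, and let $r,r'$ be the segments before the first and after the second crossing. Fix the colors of $r,r',e_1,e_2$ and the number $m$ of black halves among $o_1,o_2$. If $m=2$ these two halves are joined at $P$, and if $m=1$ we treat $P$ as a path end. Let $m'$ be the number of black halves among $e_1,e_2$; if $m'=1$, call the black one $e$.

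\begin{lem}
\label{lem:fusion}
Let the two crossings have types $(a,b,c)$ and $(b,c,-a)$, where $(a,b,c)$ is any triple satisfying~\eqref{eq:abc}. Then the total weight of each pairing of the path ends is $b$ times the last entry of its row in Table~\ref{tab:fusion}. In particular it does not matter whether $e=e_1$ or $e=e_2$.
\end{lem}

\begin{table}[ht]
\[
\begin{array}{cc|cc|l|l|c}
r&r'&m&m'&\text{pairing}&\text{total weight}&\\\hline
\circ&\circ&0&0&\text{none}&ab&a\\
\circ&\circ&1&1&Pe&b^2\ ;\ ac+\kappa^2&b\\
\circ&\circ&2&2&e_1e_2&bc&c\\\hline
\bullet&\bullet&0&0&rr'&bc&c\\
\bullet&\bullet&1&1&re,\ Pr'&-c^2+\kappa^2\ ;\ ba&a\\
\bullet&\bullet&1&1&rP,\ er'&bc\ ;\ bc&c\\
\bullet&\bullet&2&2&rr',\ e_1e_2&ba&a\\
\bullet&\bullet&2&2&re_1,\ e_2r'&-ca-c^2+bc&0\\\hline
\bullet&\circ&0&1&re&\kappa b\ ;\ b\kappa&\kappa\\
\bullet&\circ&1&2&rP,\ e_1e_2&b\kappa&\kappa\\
\bullet&\circ&1&2&re_1,\ Pe_2&-c\kappa+\kappa c&0\\\hline
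\circ&\bullet&1&0&Pr'&\kappa c+a\kappa&\kappa\\
\circ&\bullet&2&1&er'&b\kappa\ ;\ \kappa a+\kappa c&\kappa
\end{array}
\]
\caption{Two consecutive crossings; $\bullet$ is black and $\circ$ is white. A semicolon separates the cases $e=e_1$ and $e=e_2$.}
\label{tab:fusion}
\end{table}

\begin{proof}
In the order of~\eqref{eq:tiles}, the tiles have weights $a,b,b,\kappa,\kappa,b,-c$ at the first crossing and $b,c,c,\kappa,\kappa,c,a$ at the second. The column ``total weight'' has one monomial for each of the $25$ pairs of tiles that agree on the middle segment. The last column follows from $b=a+c$ and $\kappa^2=b^2-ac=c^2+ab$.
\end{proof}

\begin{lem}
\label{lem:move}
Let $P$ be a vertex of $G^N$ that is neither a left nor a right vertex. If two seams differ only in that one passes $P$ with the steps $\We\So$ and the other with $\So\We$, then they have the same value of $Z$. The same holds for $\Ea\So$ and $\So\Ea$.
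\end{lem}

\begin{proof}
Let $P$ be odd. The steps $\We\So$ have types $(a,b,c),(b,c,-a)$, and the steps $\So\We$ have types $(c,b,a),(b,a,-c)$. So Lemma~\ref{lem:fusion} applies to both seams, with $a$ and $c$ exchanged.

Take a disc around $P$ which contains the crossings, and fix the colors on its boundary. Let $n$ and $\tilde n$ be the numbers of black ends among the two edges crossed by $\We\So$ and by $\So\We$, respectively. If $n=1$ call the black end $e$, and define $\tilde e$ likewise. For the first seam we use Table~\ref{tab:fusion} with $m=2-\tilde n$ and $m'=n$. In every pairing of nonzero weight, two black ends of the same pair of edges are joined to each other. After division by $b$ the weights are as follows.
\begin{itemize}
\item If $r,r'$ are white: $a,b,c$ for $(n,\tilde n)=(0,2),(1,1),(2,0)$.
\item If $r,r'$ are black: $c$ for $(0,2)$ and $a$ for $(2,0)$. For $(1,1)$, the pairing $\{re,\tilde er'\}$ has weight $a$ and $\{r\tilde e,er'\}$ has weight $c$.
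\item If only $r$ is black: $\kappa$ for $(1,2)$ and $(2,1)$. If only $r'$ is black: $\kappa$ for $(0,1)$ and $(1,0)$.
\end{itemize}
This list is unchanged when we exchange the two pairs of edges and also exchange $a$ and $c$. Hence it is the list for the second seam as well.

The steps $\Ea\So$ have types $(-a,c,b),(c,b,a)$, and the steps $\So\Ea$ have types $(b,c,-a),(c,-a,-b)$. This is the previous situation for the triple $(-a,c,b)$.

Finally let $P$ be even. Rotate the disc by $180^\circ$, reverse the seams, and exchange the two parities. This preserves the table of types. It exchanges $r$ with $r'$ and $o$ with $e$ at each crossing, which preserves~\eqref{eq:tiles}. We are thus back in the odd case.
\end{proof}

\begin{lem}
\label{lem:ends}
If the last step of a seam crosses a bottom leg, then deleting it divides $Z$ by $b$ if the step is $\We$, and by $c$ if it is $\Ea$. If the first step is $\We$ and crosses the top leg, then deleting it divides $Z$ by $b$.
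\end{lem}

\begin{proof}
At a last step, $r'$ is white. If the leg hangs from an odd vertex then $e$ is white, which forces the tile ``none''. If it hangs from some $B_i$ then $o$ is black, which forces the tile $oe$. In both cases $r$ is white, the two halves of the leg have the same color, and the weight is $b$ for $\We$ and $c$ for $\Ea$. At the top leg, $r$ and $o$ are white. This forces the tile ``none'' at a crossing of type $(b,a,-c)$.
\end{proof}

\subsection{From the left boundary to the right boundary}

\begin{lem}
\label{lem:exchange}
For all words $u,v,w$,
\[
\sum_{u^+}\Pi_{a/c,\,c/b}(u,u^+)\,t_{u^+,v}^w=\sum_{v^+}\Pi_{b/c,\,-a/b}(v,v^+)\,t_{u,v^+}^w.
\]
\end{lem}

The case $a=0$ is the relation conjectured by Thapper~\cite{Thapper} and proven in~\cite{Nad1,BFN}.

\begin{proof}
We describe seams by their steps. We write $Z_L$ for seams starting in $[N-1,N+1]$ and $Z_R$ for seams starting in $[N,N+1]$; these are the two cells beside the top leg. Lemmas~\ref{lem:move} and~\ref{lem:ends} give
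\begin{gather*}
Z_L((\So\We)^N)=Z_L(\So^N\We^N)=b^NZ_L(\So^N),\\
Z_R((\So\Ea)^N)=Z_R(\So^N\Ea^N)=c^NZ_R(\So^N),\\
b\,Z_L(\So^N)=Z_R(\We\So^N)=Z_R(\So^N\We)=b\,Z_R(\So^N).
\end{gather*}
Thus $b^{-N}Z_L((\So\We)^N)=c^{-N}Z_R((\So\Ea)^N)$, and it remains to compute both sides.

The seam $(\So\We)^N$ crosses the two edges at $L_N$, then those at $L_{N-1}$, and so on. We apply Lemma~\ref{lem:fusion} at each $L_i$, with $m=u_i$ and the triple $(c,b,a)$. Pairings that contain $rP$ do not contribute. Indeed, at the first vertex where one occurs, following the black segment $r$ backwards leads to another left vertex, against Definition~\ref{defi:state}(3). The remaining rows of the table have $m'\le1$, and we put $u_i^+=m'$.

In these rows, each black half $e$ is joined along the seam to its own left vertex. So conditions (1)--(3) say precisely that the part of the state to the right of the seam is a TFPL with boundary $(u^+,v;w)$. After division by $b$, the weight at $L_i$ is:
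\begin{itemize}
\item $c$ if $u_i=u^+_i=0$ and $b$ if $u_i=u_i^+=1$, when $r,r'$ are white;
\item $a$ if $u_i=u^+_i=0$ and $c$ if $u_i=u_i^+=1$, when $r,r'$ are black;
\item $\kappa$ if $(u_i,u_i^+)=(1,0)$, where the seam turns black, and $\kappa$ if $(u_i,u_i^+)=(0,1)$, where it turns white.
\end{itemize}
As $i$ decreases along the seam, each black stretch replaces a factor $0\sigma1$ of $u$ by $1\sigma0$. Since $\kappa^2/(bc)=a/c+c/b$, we obtain
\[
b^{-N}Z_L((\So\We)^N)=b^{N_1}c^{N_0}\sum_{u^+}\Pi_{a/c,\,c/b}(u,u^+)\,t_{u^+,v}^w.
\]

The seam $(\So\Ea)^N$ passes $R_1,\dots,R_N$ in this order. The same argument applies, with $m=1-v_i$, $m'=1-v_i^+$ and the triple $(b,c,-a)$. After division by $c$, an unchanged letter $0$ or $1$ has weight $c$ or $b$ where the seam is white, and $b$ or $-a$ where it is black. Each black stretch again replaces $0\sigma1$ by $1\sigma0$, and has weight $\kappa$ at both ends. Since $\kappa^2/(bc)=b/c-a/b$, we obtain
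\[
c^{-N}Z_R((\So\Ea)^N)=b^{N_1}c^{N_0}\sum_{v^+}\Pi_{b/c,\,-a/b}(v,v^+)\,t_{u,v^+}^w.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:form}]
Define a bilinear form on $\A$ by $\langle s_u,\hat s_v\rangle=t_{u,v}^w$. The elements $F$ such that $\langle Fg,g'\rangle=\langle g,Fg'\rangle$ for all $g,g'$ form a subalgebra $\A'$. From $b=a+c$ we get
\[
\frac{1+(b/c)y_i}{1+(a/b)y_i}=\frac{1+(a/c)x_i}{1-(c/b)x_i},
\]
that is, $F_{b/c,-a/b}(y)=F_{a/c,c/b}(x)$. By Lemmas~\ref{lem:sym} and~\ref{lem:exchange}, this element $F$ lies in $\A'$. As $F-1$ is nilpotent, $\log F$ lies in $\A'$ too. For $(a,b,c)=(1-z,1,z)$ with $z\neq0$ it equals
\[
\sum_{j=1}^{N_0N_1}\frac{z^j-(1-1/z)^j}{j}\,p_j,\qquad\text{where }p_j=\sum_ix_i^j.
\]
The coefficients are linearly independent functions of $z$, because they grow at different rates as $z\to\infty$. Hence $\A'$ contains all power sums $p_j$, and $\A'=\A$. Therefore $t_{u,v}^w=\langle s_u\hat s_v,1\rangle$, and we can take $\phi_w(g)=\langle g,1\rangle$.
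\end{proof}

\section{Quiet configurations}
\label{sec:quiet}

We now construct sets whose cardinalities will turn out to be the numbers $\phi_w(s_u)$.

\subsection{Wieland drift}
Call a cell $[x,y]\in\Cells$ \emph{active} if it is odd and $x+y\le2N-1$. An active cell has four edges, or three if $y=1$, and no two active cells share an edge. Let $f\in T_{u^+,v}^w$, and let $u$ be a word such that $\lambda(u^+)/\lambda(u)$ is a horizontal strip. Beil, Fischer and Nadeau define a TFPL $\WL_u(f)$ as follows. An active cell with exactly two black edges, lying on opposite sides, is left as it is. In every other active cell the two colors are exchanged. Then the right vertices are deleted and everything is translated by $(1,0)$. This gives all edges of $\WL_u(f)$ except those at the new left vertices, which are added so that the left boundary is $u$.

\begin{theo}[{\cite[Section 2]{BFN}}]
\label{theo:BFN}
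For all words $u,v,w$, the map $\WL_u$ is a bijection from $\bigsqcup_{u^+}T_{u^+,v}^w$ to $\bigsqcup_{v^+}T_{u,v^+}^w$. Here $\lambda(u^+)/\lambda(u)$ ranges over the horizontal strips and $\lambda(v^+)/\lambda(v)$ over the vertical strips.
\end{theo}

In particular, the right boundary can only increase under these maps.

\begin{defi}
A TFPL $f\in T_{u,\emptyset}^w$ is \emph{quiet} if its right boundary is still $\emptyset$ after $N_0$ applications of $\WL_u$. The number of quiet elements of $T_{u,\emptyset}^w$ is denoted by $k_u^w$.
\end{defi}

\subsection{The speed of the drift}
We use the classical height function of a configuration, cf.~\cite{Wieland}. For a TFPL $f$ define $h_f:\Cells\to\mathbb{Z}$ as follows. If an odd cell $C$ and an even cell $D$ are adjacent, then $h_f(D)-h_f(C)$ is $1$ if the edge between them is vertical and black or horizontal and white, and $-1$ otherwise. These rules are consistent around every vertex with two edges of each color, so they define $h_f$ up to a constant. The colors of the legs allow us to normalize by $h_f([x,1])=x$. The \emph{level} of $[x,y]\in\Cells$ is the nonnegative integer $x-y+2$.

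\begin{lem}
\label{lem:speed}
Let $f,g$ be TFPLs whose heights agree on all cells of level at least $l$, where $l\ge0$. Let $f'=\WL_u(f)$ and $g'=\WL_{u'}(g)$, for any words $u,u'$ for which these are defined. Then the heights of $f'$ and $g'$ agree on all cells of level at least $l+2$.
\end{lem}

\begin{proof}
Write $D'$ for the translate of a cell $D$ by $(1,0)$. We first show that
\begin{equation}
\label{eq:heights}
h_{f'}(D')=h_f(D)+1\qquad\text{for all even }D\in\Cells.
\end{equation}
Let $C$ be an active cell. If its colors are exchanged, then $h_{f'}(D')-h_{f'}(C')=h_f(D)-h_f(C)$ for each neighbor $D$, because the translation exchanges the parities. If its colors are kept, then its neighbors all have the same height in $f$, and their translates all have the same height in $f'$. In both cases $h_{f'}(D')-h_f(D)$ takes one value on all neighbors $D$ of $C$. Now~\eqref{eq:heights} holds in the bottom row. Any other even cell lies on top of an active cell, whose left neighbor is an even cell one row lower. So~\eqref{eq:heights} follows by induction on the row.

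The heights of an active cell $C$ and of its neighbors determine the colors of its edges in $f$, hence those of $C'$ in $f'$. By~\eqref{eq:heights} they determine $h_{f'}(C')$. Finally, a cell of level at least $l+2$ is the translate of an even or an active cell of level at least $l+1$, and the neighbors of that cell have level at least $l$.
\end{proof}

\begin{lem}
\label{lem:right}
Whether a TFPL has right boundary $\emptyset$ is determined by its height on one fixed cell of level $2N_0+1$.
\end{lem}

\begin{proof}
For $1\le i\le N+1$ let $Q_i=[N+i-1,N+2-i]$; this is an odd cell of level $2i-1$. One gets from $Q_i$ to $Q_{i+1}$ by crossing the two edges at $R_i$, and this gives $h_f(Q_{i+1})-h_f(Q_i)=2v_i$. Since $h_f(Q_{N+1})=2N$, the last $N_1$ letters of $v$ are all equal to $1$ if and only if $h_f(Q_{N_0+1})=2N_0$.
\end{proof}

Let $\ssyt(\mu/\lambda,n)$ be the number of semistandard tableaux of shape $\mu/\lambda$ with entries at most $n$.

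\begin{prop}
\label{prop:quiet}
For all words $u,w$,
\[
t_{u,\emptyset}^w=\sum_{u^+\ge u}\ssyt\bigl(\lambda(u^+)/\lambda(u),N_0\bigr)\,k_{u^+}^w.
\]
\end{prop}

\begin{proof}
A tableau counted on the right is a chain of words $u^+=u^{(0)}\ge u^{(1)}\ge\dots\ge u^{(N_0)}=u$ in which consecutive diagrams differ by horizontal strips. Given such a chain and $f_0\in T_{u^+,\emptyset}^w$, put $f_j=\WL_{u^{(j)}}(f_{j-1})$. Call the pair formed by the chain and $f_0$ \emph{good} if $f_{N_0}$ has right boundary $\emptyset$. In that case all the $f_j$ have right boundary $\emptyset$.

By Theorem~\ref{theo:BFN} with $v=\emptyset$, each element of $T_{u^{(j)},\emptyset}^w$ is the image under $\WL_{u^{(j)}}$ of exactly one TFPL with right boundary $\emptyset$. Using this $N_0$ times, we see that taking $f_{N_0}$ is a bijection from the good pairs to $T_{u,\emptyset}^w$.

Now compare $f_j$ with $g_j=\WL_{u^+}^j(f_0)$. By Lemma~\ref{lem:speed} and induction, their heights agree on all cells of level at least $2j$. By Lemma~\ref{lem:right}, $f_{N_0}$ has right boundary $\emptyset$ if and only if $g_{N_0}$ does. So a pair is good exactly when $f_0$ is quiet, whatever the chain.
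\end{proof}

By Theorem~\ref{theo:FN}(1) we have $k_u^w=0$ unless $u\le w$. The case $u=w$ of the proposition then gives $k_w^w=t_{w,\emptyset}^w=1$.

\section{Configurations of arbitrary excess}
\label{sec:main}

\subsection{The positive expansion}

\begin{theo}
\label{theo:main}
For all words $u,v,w$, the number of TFPLs with boundary $(u,v;w)$ is
\begin{equation}
\label{eq:main}
t_{u,v}^w=\sum_{v^+\ge v}\ \sum_{w^-\le w}\binom{v^+}{v}\,c_{u,v^+}^{w^-}\,k_{w^-}^{w}.
\end{equation}
\end{theo}

\begin{proof}
We have $\hat s_\emptyset=H^{N_0}$. So Proposition~\ref{prop:form} and Pieri's rule give
\[
t_{u,\emptyset}^w=\phi_w(s_uH^{N_0})=\sum_{u^+\ge u}\ssyt\bigl(\lambda(u^+)/\lambda(u),N_0\bigr)\,\phi_w(s_{u^+})
\]
for all $u$. This system of equations is unitriangular, and by Proposition~\ref{prop:quiet} the numbers $k_{u^+}^w$ solve it. Hence
\begin{equation}
\label{eq:phi}
\phi_w(s_u)=k_u^w\qquad\text{for all }u.
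\end{equation}
By Lemma~\ref{lem:sym} we have $s_u\hat s_v=\sum_{v^+,w^-}\binom{v^+}{v}c_{u,v^+}^{w^-}s_{w^-}$, and it remains to apply $\phi_w$.
\end{proof}

\begin{rem}
In a nonzero term of~\eqref{eq:main}, the number of cells added to $\lambda(v)$ plus the number removed from $\lambda(w)$ equals the excess. In excess $0$ only $c_{u,v}^w$ remains. In excess $1$ we get~\eqref{eq:exc1} term by term: the case $v=\emptyset$ of the two formulas shows that $k_{w^-}^w=N_1-\ell(w^-,w)$ for $w^-\to w$.
\end{rem}

\subsection{FPLs and quiet TFPLs}
Let $\pi$ be a link pattern with $n\ge2$ arches, and write its Dyck word as $0w1$, so that $N_0=N_1=n-1$. Let $\pi\cup m$ be $\pi$ surrounded by $m$ nested arches. It is known~\cite{CKLN,Thapper,Nad1} that for all $m\ge0$
\begin{equation}
\label{eq:CKLN}
A_{\pi\cup m}=\sum_{u,v}\ssyt(\lambda(u),n)\;t_{u,v}^w\;\ssyt(\lambda(v)',m-2n+1).
\end{equation}
Here $\lambda'$ is the conjugate of $\lambda$, and $\ssyt(\lambda,\cdot)$ is extended to all integers as a polynomial. For small $m$ this sum has terms of both signs. Quiet configurations remove them.

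\begin{cor}
\label{cor:fpl}
For all $m\ge0$ we have $A_{\pi\cup m}=\sum_{u\le w}k_u^w\,\ssyt(\lambda(u),m)$. In particular $A_\pi=k_\emptyset^w$.
\end{cor}

\begin{proof}
For every integer $j$, the Cauchy identities give $\sum_u\ssyt(\lambda(u),j)s_u=H^j$ and
\[
\sum_v\ssyt(\lambda(v)',j)\,\hat s_v=H^{N_0}\prod_i(1+y_i)^j=H^{n-1+j}.
\]
By Proposition~\ref{prop:form}, the right side of~\eqref{eq:CKLN} is therefore $\phi_w(H^m)$. Expand $H^m$ by the first identity and use~\eqref{eq:phi}.
\end{proof}

\section{Necessary and sufficient conditions for the existence of TFPLs}
\label{sec:horn}

For $I=\{i_1<\dots<i_r\}$ let $\lambda(I)$ be the diagram with row lengths $i_1-1,\dots,i_r-r$. A \emph{Horn triple} consists of three subsets $I,J,K$ of $\{1,\dots,N_0\}$ of the same size $r$, where $1\le r\le N_0$, such that $c_{\lambda(I),\lambda(J)}^{\lambda(K)}>0$. For Hermitian matrices, $A\le B$ means that $B-A$ is positive semidefinite.

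\begin{theo}
\label{theo:horn}
For words $u,v,w$ the following are equivalent.
\begin{enumerate}
\item There is a TFPL with boundary $(u,v;w)$.
\item There is an oriented TFPL with boundary $(u,v;w)$.
\item There is a word $v^+\ge v$ with $c_{u,v^+}^w>0$.
\item There are Hermitian $N_0\times N_0$ matrices $A,B,C$ with spectra $\lambda(u),\lambda(v),\lambda(w)$ and $A+B\le C$.
\item For every Horn triple $(I,J,K)$,
\[
\sum_{i\in I}\d_i(u)+\sum_{j\in J}\d_j(v)\le\sum_{k\in K}\d_k(w).
\]
\end{enumerate}
\end{theo}

The equivalence of the last three conditions is a consequence of the following known facts on Hermitian $N_0\times N_0$ matrices, in which spectra are listed in decreasing order.
\begin{itemize}
\item[(a)] Partitions $\alpha,\beta,\gamma$ are the spectra of matrices with $A+B=C$ if and only if $c_{\alpha,\beta}^\gamma>0$ (Klyachko~\cite{Klyachko}, Knutson and Tao~\cite{KT99}).
\item[(b)] Sequences $\alpha,\beta,\gamma$ are the spectra of matrices with $C\le A+B$ if and only if $\sum_K\gamma_k\le\sum_I\alpha_i+\sum_J\beta_j$ for all Horn triples~\cite[Corollary to Theorem 3]{Fulton}.
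\item[(c)] Suppose that matrices with integer spectra have a sum $\le0$. Then any one of the spectra can be raised entrywise to an integer spectrum, so that together with the others it belongs to matrices with sum $0$~\cite[Theorem 3 and Proposition 2]{Fulton}.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{theo:horn}]
Keeping only the terms with $w^-=w$ in~\eqref{eq:main} gives
\[
t_{u,v}^w\ge\sum_{v^+\ge v}\binom{v^+}{v}c_{u,v^+}^w.
\]
All these binomial determinants are positive, so (3) implies (1). By~\eqref{eq:oriented} at $q=1$, (1) implies (2).

Assume (2). By~\eqref{eq:oriented} there is $w'\le w$ with $t_{u,v}^{w'}>0$. By~\eqref{eq:main} there are $v'\ge v$ and $w^-\le w'$ such that $s_{w^-}$ occurs in $s_us_{v'}$. Put $j=\d(w)-\d(w^-)$ and $p_1=\sum_ix_i$. By Pieri's rule $s_w$ occurs in $s_{w^-}p_1^j$, and hence in $s_u(s_{v'}p_1^j)$. Since $s_{v'}p_1^j$ is a combination of elements $s_{v^+}$ with $v^+\ge v'$, we obtain (3).

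If (3) holds, then (a) provides matrices with $A+B^+=C$ and spectra $\lambda(u),\lambda(v^+),\lambda(w)$. Lowering the eigenvalues of $B^+$ to $\lambda(v)$, with the same eigenvectors, gives (4). If (4) holds, apply (c) to $A+B-C\le0$ and the spectrum of $B$. By (a) this gives a diagram $\beta\supseteq\lambda(v)$ with $c_{\lambda(u),\beta}^{\lambda(w)}>0$. Then $\beta\subseteq\lambda(w)$, so $\beta=\lambda(v^+)$ for a word $v^+$, and (3) holds.

Finally, $A+B\le C$ is equivalent to $-C\le(-A)+(-B)$, and the $i$-th largest eigenvalue of $-A$ is $-\d_i(u)$. So (4) and (5) are equivalent by (b).
\end{proof}

The triple with $r=N_0$ gives $\d(u)+\d(v)\le\d(w)$. The triples with $r=1$ give $\d_i(u)+\d_j(v)\le\d_{i+j-1}(w)$, which contain the conditions $u\le w$ and $v\le w$. The conditions of Theorem~\ref{theo:FN}(1) alone are not sufficient in any excess. For $m\ge2$ the boundary $(01^m0,\,1001^{m-1};\,1^m00)$ satisfies them and has excess $m-2$, but it violates $\d_2(u)+\d_1(v)\le\d_2(w)$.

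\begin{cor}\leavevmode
\begin{enumerate}
\item If $t_{u,v}^w>0$, then $t_{v,u}^w>0$, and $t_{u',v'}^{w'}>0$ whenever $u'\le u$, $v'\le v$ and $w'\ge w$.
\item Let $m\ge1$, and let $u^{[m]}$ arise from $u$ by repeating each letter $1$ exactly $m$ times. Then a TFPL with boundary $(u^{[m]},v^{[m]};w^{[m]})$ exists if and only if one with boundary $(u,v;w)$ exists.
\item Whether $t_{u,v}^w>0$ can be decided in time polynomial in $N$.
\end{enumerate}
\end{cor}

\begin{proof}
Parts (1) and (2) are visible in condition (5), since $\d_i(u^{[m]})=m\d_i(u)$. For part (3), put $B^+=C-A$. By the monotonicity of eigenvalues, condition (4) says that $\lambda(u),\beta,\lambda(w)$ are the spectra of matrices with $A+B^+=C$, for some real sequence $\beta\ge\lambda(v)$. By~\cite{KT01}, such triples of spectra are the boundaries of honeycombs, which form a cone given by $O(N_0^2)$ linear constraints with bounded integer coefficients. So we have to test the feasibility of a linear program of polynomial size.
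\end{proof}

\section{The weighted enumeration of oriented TFPLs}
\label{sec:weights}

\subsection{Product expansions}

\begin{defi}
A family of numbers $X_{u,v}^w$, indexed by all triples of words, has a \emph{product expansion} if there are complex-valued functions $\alpha,\beta,\gamma$ such that for all $u,v,w$
\[
X_{u,v}^w=\sum_{u^+\ge u}\ \sum_{v^+\ge v}\ \sum_{w^-\le w}\alpha(u,u^+)\,\beta(v,v^+)\,\gamma(w^-,w)\,c_{u^+,v^+}^{w^-}.
\]
\end{defi}

By Theorem~\ref{theo:FN}, for every $q$ there is such an expression for $\ot_{u,v}^w(q)$ which is correct in excess at most $1$.

\begin{theo}
\label{theo:weights}
Let $N_0,N_1\ge2$ and $N\ge5$, and let $q$ be a nonzero complex number. The numbers $\ot_{u,v}^w(q)$ have a product expansion if and only if $q+q^{-1}=1$. The same holds for the numbers $\bt_{u,v}^w(q)$.
\end{theo}

\subsection{Closed paths in size $5$}
In this subsection $N_0=2$ and $N_1=3$. We name words by their diagrams:
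\begin{gather*}
\emptyset=00111,\quad(1)=01011,\quad(2)=01101,\quad(3)=01110,\quad(11)=10011,\\
(21)=10101,\quad(31)=10110,\quad(22)=11001,\quad(32)=11010.
\end{gather*}

\begin{lem}
\label{lem:loops}
For the following eight boundaries of excess $2$, no TFPL has two closed paths. The number of TFPLs with one closed path is given in the last row.
\[
\begin{array}{c|ccc|ccc|cc}
u&(11)&(11)&(11)&\emptyset&\emptyset&(1)&(1)&\emptyset\\
v&\emptyset&\emptyset&(1)&(11)&(11)&(11)&\emptyset&(1)\\
w&(31)&(22)&(32)&(31)&(22)&(32)&(21)&(21)\\\hline
&0&0&2&0&0&2&3&2
\end{array}
\]
\end{lem}

\begin{proof}
We name the vertices of $G^5$ as follows; the index of a small letter is its column.
\[
\begin{array}{ccccccccccc}
&&&&L_5&\ve_5&R_1\\
&&&L_4&\vd_4&\vd_5&\vd_6&R_2\\
&&L_3&\vc_3&\vc_4&\vc_5&\vc_6&\vc_7&R_3\\
&L_2&\vb_2&\vb_3&\vb_4&\vb_5&\vb_6&\vb_7&\vb_8&R_4\\
L_1&B_1&\va_2&B_2&\va_4&B_3&\va_6&B_4&\va_8&B_5&R_5
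\end{array}
\]
A string of vertices denotes a piece of a path. The left vertices of degree $1$ are $L_4$, $L_5$, and one of $L_3,L_2,L_1$ according as $u=\emptyset,(1),(11)$. The right vertices of degree $1$ are $\{R_1,R_2\}$, $\{R_1,R_3\}$, $\{R_2,R_3\}$ according as $v=\emptyset,(1),(11)$. Among the four words $w$ above, $B_3$ is connected to $B_4$ only for $w=(32)$.

Let $O$ be a closed path. It avoids the bottom row, the left and right vertices, and $\vb_2,\vb_8,\ve_5$. So if it meets row $\vb$, it contains $\vb_4$ or $\vb_6$. If it avoids $\vd_5$, it is a rectangle in rows $\vb,\vc$. We also use the following observation.
\begin{itemize}
\item[($*$)] If $\vb_{2i}$ lies on a path that contains no $B_j$, then $B_i\va_{2i}B_{i+1}$ is a path. This cannot happen for both $\vb_4$ and $\vb_6$.
\end{itemize}

\emph{Case $u=(11)$.} The edge $L_1B_1$ forces $B_{i+1}\va_{2i}\vb_{2i}$ for $1\le i\le 4$. So $O$ is a rectangle in rows $\vc,\vd$, and contains $\vc_5$ and $\vd_5$. This forces $L_5\ve_5R_1$ and $\vb_4\vb_5\vb_6$. Then $B_3$ is connected to $B_4$, so that $w=(32)$ and $v=(1)$. As $R_2$ has degree $0$, the vertex $\vd_6$ lies on $O$. Next $\vb_8\vb_7\vc_7R_3$ and $\vb_2\vb_3\vc_3$ are forced. Either $O$ spans columns $4$--$6$ and we finish with $\vc_3L_4$, or it spans columns $5$--$6$ and we finish with $\vc_3\vc_4\vd_4L_4$.

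\emph{Case $v=(11)$.} Here $L_5\ve_5\vd_5$ is forced, so $O$ is a rectangle in rows $\vb,\vc$. The vertex $\vd_4$ cannot be joined to both $L_4$ and $\vd_5$. Hence it is joined to one of them and to $\vc_4$, and $\vc_4$ is not on $O$. Thus $O$ contains $\vb_6$. By ($*$) we get $B_3\va_6B_4$, so that $w=(32)$ and $u=(1)$. The following pieces are now forced one after the other:
\[
B_5\va_8\vb_8,\quad B_2\va_4\vb_4,\quad B_1\va_2\vb_2L_2,\quad \vb_4\vb_3\vc_3,\quad \vc_5\vb_5\vb_6,\quad \vc_3\vc_4\vd_4L_4,\quad \vd_5\vd_6R_2.
\]
Either $O$ spans columns $5$--$7$ and we finish with $\vb_8R_3$, or it spans columns $5$--$6$ and we finish with $\vb_8\vb_7\vc_7R_3$.

\emph{Case $w=(21)$.} Here $B_4$ is connected to $B_5$, and the paths from $L_4$ and $L_5$ end at right vertices. By ($*$), neither these two paths nor $O$ contain $\vb_4\vb_5\vb_6$. If $O$ contained $\vd_5$, it would therefore contain $\vc_5$, and both paths would have to cross column $5$ at $\ve_5$. So $O$ is a rectangle in rows $\vb,\vc$. It contains $\vb_4$ but not $\vb_6$, and spans columns $3$--$4$, $4$--$5$ or $3$--$5$. This forces
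\[
B_2\va_4B_3,\quad B_1\va_2\vb_2,\quad B_4\va_6\vb_6,\quad B_5\va_8\vb_8\vb_7,\quad L_4\vd_4\vd_5,\quad L_5\ve_5R_1.
\]
Consider the part to the left of $O$. If $O$ meets column $3$, we finish with $\vb_2L_2$ for $u=(1)$ and with $\vb_2L_3$ for $u=\emptyset$. Otherwise $\vb_2\vb_3\vc_3L_3$ is forced, and $u=\emptyset$.

Consider the part to the right of $O$. If $O$ meets column $5$, there are three completions:
\[
\{\vb_6\vb_7,\ \vd_5\vd_6\vc_6\vc_7R_2\},\qquad
\{\vb_6\vc_6\vc_7\vb_7,\ \vd_5\vd_6R_2\},\qquad
\{\vb_6\vb_7,\ \vd_5\vd_6\vc_6\vc_7R_3\}.
\]
The first two have $v=\emptyset$ and the third has $v=(1)$. Otherwise the only completion is $\{\vb_6\vb_5\vc_5\vc_6\vc_7\vb_7,\ \vd_5\vd_6R_2\}$, and $v=\emptyset$.

So for $(u,v)=((1),\emptyset)$ there are two configurations with columns $3$--$5$ and one with columns $3$--$4$. For $(u,v)=(\emptyset,(1))$ there is one with columns $3$--$5$ and one with columns $4$--$5$. In all the configurations found, $O$ is the only closed path.
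\end{proof}

\subsection{The obstruction}
We test for a product expansion with a commutation relation of the kind introduced by Strassen~\cite{Strassen} for the rank of tensors.

\begin{proof}[Proof of Theorem~\ref{theo:weights}]
The relation~\eqref{eq:oriented} is unitriangular, so it suffices to treat the numbers $\bt_{u,v}^w=\bt_{u,v}^w(q)$. If $\tau=1$ they equal $t_{u,v}^w$, and~\eqref{eq:main} is a product expansion. Conversely, assume that a product expansion exists.

\emph{Reduction to $(N_0,N_1)=(2,3)$.} If the left word of a TFPL begins with $1$, then the edge $L_1B_1$ forces the whole bottom row, as in the first case of Lemma~\ref{lem:loops}. The right word then ends with $1$ and the bottom word begins with $1$. Deleting the bottom row is a bijection from $T_{1u,v1}^{1w}$ to $T_{u,v}^w$ which preserves closed paths. In excess $0$ this shows that $c_{1u,v1}^{1w}=c_{u,v}^w$, and that all other coefficients with left word $1u$ vanish. Every word above $1u$ begins with $1$. So a product expansion for $(N_0,N_1)$ restricts to one for $(N_0,N_1-1)$. The reflection of the triangle exchanges $N_0$ with $N_1$, exchanges the left and right words, and conjugates the diagrams; it also preserves product expansions. We may therefore assume that $(N_0,N_1)=(2,3)$.

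\emph{The commutation relation.} Let $X_u$ be the matrix with entry $\bt_{u,v}^w$ in row $v$ and column $w$. For $g\in\A$ let $C(g)$ be the matrix whose entry $(v,w)$ is the coefficient of $s_w$ in $gs_v$. The product expansion reads $X_u=\beta\,C(g_u)\,\gamma$, where $g_u=\sum_{u^+}\alpha(u,u^+)s_{u^+}$. The matrix $X_\emptyset$ is unitriangular by Theorem~\ref{theo:FN}, so $\beta$, $C(g_\emptyset)$ and $\gamma$ are invertible. The matrices $C(g)$ commute with each other. Hence $X_uX_\emptyset^{-1}X_{u'}$ is symmetric in $u$ and $u'$, and in particular the number
\[
\Omega(\tau)=\bigl(X_{(1)}X_\emptyset^{-1}X_{(11)}-X_{(11)}X_\emptyset^{-1}X_{(1)}\bigr)_{\emptyset,(32)}
\]
vanishes. This argument applies to~\eqref{eq:main}, so $\Omega(1)=0$. We finish by computing $\Omega(\tau)-\Omega(1)$.

\emph{The computation.} Expand $X_\emptyset^{-1}$ as a geometric series. Then $\Omega$ becomes a signed sum of products of entries whose excesses add up to $2$. By Pieri's rule, the products that have a factor of excess $2$ add up to
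\[
\Bigl(\bt_{(1),\emptyset}^{(21)}-\bt_{\emptyset,(1)}^{(21)}+\bt_{(11),(1)}^{(32)}\Bigr)
-\Bigl(\bt_{(11),\emptyset}^{(31)}+\bt_{(11),\emptyset}^{(22)}-\bt_{\emptyset,(11)}^{(31)}-\bt_{\emptyset,(11)}^{(22)}+\bt_{(1),(11)}^{(32)}\Bigr).
\]
By Lemma~\ref{lem:loops} they contribute $(3-2+2-2)(\tau-1)=\tau-1$ to $\Omega(\tau)-\Omega(1)$.

Each remaining product has two factors of excess $1$, and these depend on $\tau$ through~\eqref{eq:Lambda}. That formula gives $\Lambda_{u,v}^w=0$ if $u=\emptyset$ or $v=\emptyset$. For the four other entries that can occur it gives
\begin{align*}
\Lambda_{(11),(2)}^{(32)}&=1+0-1=0,&\Lambda_{(11),(11)}^{(32)}&=1+1-2=0,\\
\Lambda_{(1),(3)}^{(32)}&=1+0-1=0,&\Lambda_{(1),(21)}^{(32)}&=1+3-3=1.
\end{align*}
So only $\bt_{(1),(21)}^{(32)}$ depends on $\tau$. By~\eqref{eq:exc1}, its coefficient in $\Omega$ is
\[
-\bigl(X_{(11)}X_\emptyset^{-1}\bigr)_{\emptyset,(21)}=t_{\emptyset,(11)}^{(21)}-t_{(11),\emptyset}^{(21)}=5-4=1.
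\]
These products therefore contribute another $\tau-1$. We conclude that $\Omega(\tau)=2(\tau-1)$, and so $\tau=1$.
\end{proof}

\end{document}
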